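\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{Def}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\qed}{\hspace*{\fill}Q.E.D.}

\title{\bf Short Proofs of the Lott--Shen Obstructions for Manifolds with Quadratic Curvature Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs, in quantitative form, of the two topological restrictions that Lott and Shen found for manifolds with quadratic curvature decay and small volume growth.
\end{abstract}

\section{Introduction}

The topology of an open Riemannian manifold is often governed by how quickly its curvature dies off at infinity. To make this precise, take a complete connected Riemannian manifold $M$ of dimension $n$ and a point $m_0\in M$, and put $r=d(m_0,\cdot)$. We write $B(x,t)$ for the open ball of radius $t$ about $x$, and set $B_t=B(m_0,t)$ and $S_t=r^{-1}(t)$.

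\begin{Def}
Let $C>0$. We speak of lower quadratic curvature decay, with constant $C$, when the sectional curvatures of $M$ satisfy $K\ge -C/r^2$ away from $m_0$, and of quadratic curvature decay when they satisfy $|K|\le C/r^2$.
\end{Def}

The exponent $2$ is the borderline. With any larger exponent, Abresch \cite{Abresch} showed that $M$ has {\em finite topological type}, meaning the homotopy type of a finite complex. With exponent $2$, every connected manifold occurs \cite[p.~96]{Gromov}, \cite[Lemma 2.1]{LS}. Lott and Shen discovered that two obstructions appear once the volume growth is small \cite[Propositions 1.1 and 1.2]{LS}. We reprove both. Their constructions of metrics are not revisited here.

The first obstruction is a finiteness statement. Put
\[
v(t)=\inf_{x\in B_t}\vol(B(x,1)).
\]

\begin{prop}\label{finite}
Let $M$ have lower quadratic curvature decay with constant $C$, and assume that
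\begin{equation}\label{small}
\limsup_{t\to\infty}\frac{\vol(B_t)}{v(t)\,t^2}<\frac{10^{-6}}{(1+C)^2}.
\end{equation}
Then $M$ is diffeomorphic to the interior of a compact manifold-with-boundary. In particular, $M$ has finite topological type whenever $\vol(B_t)=o(t^2)$ and $\inf_{x\in M}\vol(B(x,1))>0$.
\end{prop}

The last sentence is the result of Lott and Shen. Sha and Shen \cite{SS} had proved it earlier for manifolds of nonnegative Ricci curvature. The proof in \cite{LS} establishes a volume comparison theorem for annuli, uses it to bound the diameters of certain ``good'' components of the spheres $S_t$, applies Toponogov's theorem, and then follows those components out along each end.

Our proof uses neither comparison theorem and does not follow components. The curvature enters through one second variation, which shows that $r$ has slope at least $1/2$ near any ray. Distant critical points of $r$ force a minimal geodesic to separate from a ray. Where it does so, we sweep a short segment across the spheres $S_s$ and find about $t^2$ disjoint unit balls. Two ideas here are borrowed. That points near a ray are not critical is proved in \cite{SS,LS} and \cite[Section 3]{Yeganefar}, using Toponogov's theorem. The packing of unit balls along a path in a sphere comes from \cite{LS}.

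The second obstruction concerns the topology of an end.

\begin{Def}
Put $\nu(M)=\liminf_{t\to\infty}\vol(B_t)/t^n$. The volume growth is called slow when $\nu(M)=0$.
\end{Def}

\begin{Def}
We call an end of $M$ tame, with cross-section $X$, when $X$ is a closed connected smooth manifold and some neighborhood of the end lies in an open set diffeomorphic to $\R\times X$.
\end{Def}

A class $\omega\in {\rm H}^l(X;\R)$ is {\em bounded} if it is represented by a singular cocycle which is bounded as a function on simplices. We write $\|\omega\|$ for the infimum of the sup norms of such cocycles.

\begin{prop}\label{ends}
Let $M$ be oriented, with quadratic curvature decay with constant $C$ and with $\nu(M)<\infty$. Let $X$ be a cross-section of a tame end. If $\omega\in{\rm H}^l(X;\R)$ is bounded and $p=\prod_k p_{i_k}(TX)$ is a product of Pontryagin classes of total degree $n-1-l$, then
\begin{equation}\label{main}
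\left|\int_X\omega\cup p\,\right|\le A\,\|\omega\|\,\nu(M),
\end{equation}
where $A$ depends only on $n$ and $C$. In particular, $\int_X\omega\cup p=0$ if the volume growth is slow.
\end{prop}

Again the last sentence is the result of Lott and Shen. They deduce it from two substantial theorems. The chopping theorem of Cheeger and Gromov \cite{CG} supplies hypersurfaces which, after rescaling, have bounded curvature and small volume. An estimate of Gromov \cite[p.~37]{Gromov} for mixed characteristic numbers is then applied to these hypersurfaces.

We quote neither theorem, and we need no controlled hypersurface. Instead we write $\int_X\omega\cup p$ as the integral of an explicit $n$-form over an annulus of radius about $t$, and check that this form is $O(t^{-n})$. The averaging on the universal cover in Lemma \ref{partition} is a local version of Gromov's smoothing technique \cite[Sections 2.4 and 2.5]{Gromov}. The passage from cocycles to forms in Lemma \ref{form} goes back to Weil and Whitney \cite{Weil,Whitney}; see \cite{BCDT} for a similar formula for bounded classes of degree two.

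Besides textbook Riemannian geometry and algebraic topology, we use three general facts: the isotopy lemma for distance functions, the smoothing of Lipschitz functions, and the fact that bounded cohomology depends only on the fundamental group. None of them involves curvature or volume, and each is stated where it is used. The two proofs are independent of each other.

\section{Examples}

The examples in this section are not needed for the proofs. The first two are from \cite[Section 2]{LS}.

\medskip\noindent
1. Gluing together copies of a flat annulus with a handle, scaled by successive powers of $2$, gives a surface of infinite genus. It has quadratic curvature decay, its unit balls have area bounded below, and $\vol(B_t)=O(t^2)$. So mere finiteness of the left-hand side of (\ref{small}) is not enough.

\medskip\noindent
2. Give the interior of a compact manifold-with-boundary a metric with conical ends $ds^2+s^2h$. Then the curvature decays quadratically and $0<\nu(M)<\infty$, whatever the boundary is. So the right-hand side of (\ref{main}) cannot be replaced by zero.

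\medskip\noindent
3. On the universal cover of a flat end $[0,\infty)\times T^{n-1}$, a ball of radius $t$ meets about $t^{n-1}$ fundamental domains. Accordingly, the partition of unity $\{\phi_g\}$ of Section 4 has no multiplicity bound that is uniform in $t$. Only the sum $\sum_g|d\phi_g|$ is controlled, and for a bounded cocycle this is all that is needed.

\section{Proof of Proposition \ref{finite}}

Put $\lambda=1+C$ and $\epsilon=1/(60\lambda)$. Rays start at $m_0$ and have unit speed. For $x\ne m_0$, let $\Theta_x\subset T_xM$ be the set of final velocities of the unit-speed minimal geodesics from $m_0$ to $x$. The point $x$ is {\em critical} if there is no $w\in T_xM$ with $\langle u,w\rangle>0$ for all $u\in\Theta_x$. The isotopy lemma of Grove and Shiohama \cite{GS}, for which see also \cite{Cheeger,Grove}, has the following standard consequence.

\begin{quote}
If the set of critical points is bounded, then $M$ is diffeomorphic to the interior of a compact manifold-with-boundary.
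\end{quote}

\begin{lem}\label{concave}
For $x\neq m_0$, $u\in\Theta_x$ and $w\in T_xM$,
\begin{equation}\label{taylor}
r(\exp_xw)^2\le r(x)^2+2r(x)\langle u,w\rangle+\lambda|w|^2 .
\end{equation}
\end{lem}
{\it Proof}: Let $\sigma$ be a unit-speed geodesic, and suppose that $\sigma(s)\ne m_0$. Take any minimal geodesic $c:[0,1]\to M$ from $m_0$ to $\sigma(s)$, and the parallel field $e$ along $c$ with $e(1)=\sigma'(s)$. The curve $c_h(a)=\exp_{c(a)}(h\,a\,e(a))$ joins $m_0$ to $\sigma(s+h)$. Hence its energy $E(h)=\int_0^1|c_h'|^2\,da$ is at least $r(\sigma(s+h))^2$, with equality at $h=0$. Since $r(c(a))=a|c'|$, the curvature bound gives $\langle R(e,c')c',e\rangle\ge-C/a^2$. By the variation formulas,
\[
E'(0)=2\langle c'(1),\sigma'(s)\rangle,\qquad
E''(0)=2\int_0^1\left(1-a^2\langle R(e,c')c',e\rangle\right)da\le2\lambda .
\]
If instead $\sigma(s)=m_0$, then $r(\sigma(s+h))^2=h^2$ for small $h$.

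Thus at every point, $r(\sigma(s))^2-\lambda s^2$ has a smooth upper support function whose second derivative there is nonpositive. It is therefore concave. If $\sigma(0)=x$, choose $c$ with $c'(1)=r(x)u$. This shows that the right derivative at $s=0$ is at most $2r(x)\langle u,\sigma'(0)\rangle$, and (\ref{taylor}) follows. \qed

\begin{lem}\label{field}
Let $\gamma$ be a ray and let $t>0$. The ball $U=B(\gamma(t),3\epsilon t)$ contains no critical point. It carries a smooth vector field $V$, with $|V|\le1$, along whose flow lines $r$ increases at rate at least $1/2$.
\end{lem}
{\it Proof}: Put $\delta=3\epsilon t=t/(20\lambda)$ and $y=\gamma(t+7\delta)$. Given $x\in U$, write $y=\exp_xw$ with $|w|=d(x,y)$. Then
\[
|w|<8\delta,\qquad r(y)-r(x)>6\delta,\qquad r(x)>19\lambda\delta .
\]
Since $r(y)^2-r(x)^2\ge2r(x)(r(y)-r(x))$, Lemma \ref{concave} shows that for every $u\in\Theta_x$,
\[
\left\langle u,\frac{w}{|w|}\right\rangle\ge\frac{r(y)-r(x)}{|w|}-\frac{\lambda|w|}{2r(x)}>\frac34-\frac4{19}>\frac12 .
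\]
So $x$ is not critical.

Extend $w/|w|$ to a smooth unit vector field near $x$. The strict inequality persists near $x$, because limits of minimal geodesics are minimal. A partition of unity now gives a field $V$ on $U$ with $|V|\le1$ and $\langle u,V(x)\rangle>1/2$ for all $x\in U$ and $u\in\Theta_x$. If $\xi$ is a flow line, then (\ref{taylor}) gives $r(\xi(s-h))\le r(\xi(s))-h/2+o(h)$ as $h\downarrow0$. Hence the Lipschitz function $r\circ\xi$ has derivative at least $1/2$ almost everywhere. \qed

\begin{lem}\label{count}
Let $\gamma$ be a ray and let $t\ge2$. If some $x\in S_t$ has $d(x,\gamma(t))=\epsilon t$, then $\vol(B_{2t})\ge v(2t)\,(\epsilon t)^2/32$.
\end{lem}
{\it Proof}: Put $D=\epsilon t$, and let $\sigma:[0,1]\to M$ be a minimal geodesic from $\gamma(t)$ to $x$. Both endpoints lie in $S_t$, so $|r-t|\le D/2$ on $\sigma$. Let $\Phi$ be the flow of the field $V$ on $B(\gamma(t),3D)$. As $|V|\le1$, the point $\Phi_\tau(\sigma(a))$ is defined for $|\tau|<2D$.

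Fix $s$ with $|s-t|\le D/8$. By Lemma \ref{field}, the flow line through $\sigma(a)$ meets $S_s$ at a unique time $\tau(a)$, and
\[
|\tau(a)|\le2\,|r(\sigma(a))-s|\le 5D/4 .
\]
The function $\tau$ is continuous, since $r$ is strictly increasing along flow lines. So $a\mapsto\Phi_{\tau(a)}(\sigma(a))$ is a path in $S_s$. We have $|\tau(0)|,|\tau(1)|\le D/4$, so its endpoints are at least $D/2$ apart. The path therefore contains points at distances $0,2,4,\dots,2\lfloor D/4\rfloor$ from its initial point.

Carry this out for $s=t-D/8+2j$, where $j=0,1,\dots,\lfloor D/8\rfloor$. We obtain more than $D^2/32$ points, any two of which are at least $2$ apart. The unit balls about them are disjoint and lie in $B_{2t}$. \qed

\medskip\noindent
{\bf Proof of Proposition \ref{finite}}:\\
Suppose that there are critical points $x_i$ with $r(x_i)\to\infty$. Let $\gamma_i$ be a unit-speed minimal geodesic from $m_0$ to $x_i$. After passing to a subsequence, the $\gamma_i$ converge to a ray $\gamma$. Given $T\ge2$, choose $i$ with $r(x_i)>T$ and $d(\gamma_i(T),\gamma(T))<\epsilon T$.

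The continuous function $d(\gamma_i(t),\gamma(t))/t$ is less than $\epsilon$ at $t=T$. By Lemma \ref{field}, it is at least $3\epsilon$ at $t=r(x_i)$. So it equals $\epsilon$ at some $t>T$. Applying Lemma \ref{count} to $x=\gamma_i(t)$ gives
\[
\frac{\vol(B_{2t})}{v(2t)\,(2t)^2}\ge\frac{\epsilon^2}{128}=\frac1{460800\,\lambda^2}.
\]
As $T$ is arbitrary, this contradicts (\ref{small}). Hence the set of critical points is bounded. \qed

\section{Proof of Proposition \ref{ends}}

In this section $A$ stands for various constants depending only on $n$ and $C$. We use the following two facts.

\medskip\noindent
(a) {\it If $f$ is an $L$-Lipschitz function on a Riemannian manifold and $a<b$, then there is a smooth function with values in $[0,1]$ which is $0$ on $\{f\le a\}$, is $1$ on $\{f\ge b\}$, and has gradient of norm at most $2L/(b-a)$.} Indeed, $f$ is a uniform limit of smooth functions whose Lipschitz constants tend to at most $L$ \cite{GW}, and one composes such a function with a cutoff on $\R$.

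\medskip\noindent
(b) {\it For a connected manifold $W$ with fundamental group $\Gamma$, the classifying map induces an isometric isomorphism from the real bounded cohomology of $\Gamma$ to that of $W$} \cite[Section 3.1]{Gromov}, \cite{Ivanov}, \cite[Chapter 5]{Frigerio}. We take $l$-cochains of $\Gamma$ to be left-invariant functions $c:\Gamma^{l+1}\to\R$, and write $\kappa:{\rm H}^*(\Gamma;\R)\to{\rm H}^*(W;\R)$ for the map induced by the classifying map. Then a bounded class $\omega$ equals $\kappa[c]$ for a bounded cocycle $c$, and $\sup|c|$ can be taken arbitrarily close to $\|\omega\|$.

\medskip
We first isolate the end. Identify the open set in the definition of tameness with $\R\times X$. The end has an unbounded open neighborhood $U$ with compact frontier and with $\overline U\subset\R\times X$. The frontier lies in some $[a,b]\times X$. The set $U$ meets a component of the complement of $[a,b]\times X$ in $\R\times X$, and hence contains it. After reparametrizing $\R$, we may assume that $N=[0,\infty)\times X$ lies in $U$. Then $N$ is closed in $M$.

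Let $W$ be $\R\times X$ with a complete metric that agrees on $N$ with the metric of $M$. Let $\widetilde W$ be its universal cover, with deck group $\Gamma$. We regard $\omega$ as a class on $W$. Fix $t$ so large that $\{0\}\times X\subset B_t$, and put
\[
Z=\{x\in N:\ 4t<r(x)<5t\}.
\]
A path of length at most $3t$ starting in $Z$ cannot reach $\{0\}\times X$, and it stays in $\{r>t\}$. Therefore
\begin{equation}\label{curv}
|K|\le C/t^2\ \text{ on }B(x,3t),\ \text{ for every }x\in\widetilde W\text{ lying over }Z .
\end{equation}

\begin{lem}\label{partition}
There is a smooth, locally finite partition of unity $\{\phi_g\}_{g\in\Gamma}$ on $\widetilde W$ such that $\phi_{hg}(hx)=\phi_g(x)$ for all $h\in\Gamma$, and such that $\sum_g|d\phi_g|\le A/t$ at all points over $Z$.
\end{lem}
{\it Proof}: The distance function of $\widetilde W$ descends to a $\sqrt2$-Lipschitz function on $(\widetilde W\times\widetilde W)/\Gamma$. By (a), there is a smooth $\Gamma$-invariant function $\psi:\widetilde W\times\widetilde W\to[0,1]$ with $|d\psi|\le3/t$, which is $1$ where $d(x,y)\le t$ and $0$ where $d(x,y)\ge2t$. Let $F=\R\times F_0$, where $F_0\subset\widetilde X$ is a relatively compact Borel set meeting each $\Gamma$-orbit once. Put
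\[
\phi_g(x)=\frac{\int_{gF}\psi(x,y)\,dy}{\int_{\widetilde W}\psi(x,y)\,dy}.
\]
These functions are smooth, nonnegative and equivariant, and they sum to $1$. They form a locally finite family, because a bounded subset of $\widetilde W$ meets only finitely many of the sets $gF$. By the quotient rule,
\[
\sum_g|d\phi_g|(x)\le\frac{2\int_{\widetilde W}|d_x\psi(x,y)|\,dy}{\int_{\widetilde W}\psi(x,y)\,dy}
\le\frac6t\cdot\frac{\vol(B(x,2t))}{\vol(B(x,t))}.
\]
If $x$ lies over $Z$, the last ratio is at most $A$, by (\ref{curv}) and the Bishop--Gromov inequality. \qed

\medskip
For any function $c:\Gamma^{l+1}\to\R$, define an $l$-form on $\widetilde W$ by
\begin{equation}\label{alpha}
\alpha_c=\sum_{g_0,\dots,g_l}c(g_0,\dots,g_l)\,\phi_{g_0}\,d\phi_{g_1}\wedge\dots\wedge d\phi_{g_l}.
\end{equation}

\begin{lem}\label{form}
If $c$ is a bounded cocycle of $\Gamma$, then $\alpha_c$ descends to a closed form on $W$ which represents $\kappa[c]$. On $Z$ it satisfies $|\alpha_c|\le A\,t^{-l}\sup|c|$.
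\end{lem}
{\it Proof}: The form descends by equivariance. Also $|\alpha_c|\le\sup|c|\,(\sum_g|d\phi_g|)^l$, which gives the estimate.

Now let $c$ be any function on $\Gamma^{l+1}$, and insert
\[
\delta c(g_0,\dots,g_{l+1})=\sum_i(-1)^ic(g_0,\dots,\widehat{g_i},\dots,g_{l+1})
\]
into (\ref{alpha}). The terms with $i\ge1$ contribute nothing, since $\sum_gd\phi_g=0$. The term with $i=0$ contributes $d\alpha_c$, since $\sum_g\phi_g=1$. Hence $\alpha_{\delta c}=d\alpha_c$.

For a smooth singular $l$-simplex $\sigma$ in $\widetilde W$, define $T\sigma\in\R[\Gamma^{l+1}]$ by requiring that $c(T\sigma)=\int_\sigma\alpha_c$ for all functions $c$. This is a finite combination, by local finiteness. By Stokes' theorem, $T$ is a chain map from the smooth singular complex of $\widetilde W$ to the homogeneous bar complex of $\Gamma$. It is equivariant and preserves augmentations. Its source consists of free $\R\Gamma$-modules and its target is a resolution of $\R$, so any two such maps are equivariantly chain homotopic \cite[Lemma I.7.4]{Brown}. The classifying map gives one such map. Thus $T$ induces $\kappa$, which says that $[\alpha_c]=\kappa[c]$ for every cocycle $c$. \qed

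\medskip\noindent
{\bf Proof of Proposition \ref{ends}}:\\
By (b), we can write $\omega=\kappa[c]$ with $c$ bounded. Let $P$ be the Chern--Weil form of $\prod_kp_{i_k}(TW)$. It restricts to a representative of $p$ on each slice $\{s\}\times X$, since the normal bundle of the slice is trivial. As $P$ is a homogeneous polynomial of degree $(n-1-l)/2$ in the curvature, (\ref{curv}) gives $|P|\le A\,t^{-(n-1-l)}$ on $Z$.

Applying (a) to $r$, we get a smooth function $\chi:N\to[0,1]$ with $|d\chi|\le2/t$, which is $0$ where $r\le4t$ and $1$ where $r\ge5t$. Extend it by zero to $W$. Then $d\chi$ vanishes outside $Z$. Since $N$ is closed in $M$, we have $\chi=1$ on $[s,\infty)\times X$ for large $s$. Stokes' theorem for the form $\chi\,\alpha_c\wedge P$ on $[0,s]\times X$ gives
\begin{equation}\label{stokes}
\int_X\omega\cup p=\pm\int_Zd\chi\wedge\alpha_c\wedge P .
\end{equation}
The three factors in the integrand are bounded by $2t^{-1}$, $A\,t^{-l}\sup|c|$ and $A\,t^{-(n-1-l)}$ respectively. As $Z\subset B_{5t}$, we conclude that
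\[
\left|\int_X\omega\cup p\,\right|\le A\,\sup|c|\;\frac{\vol(B_{5t})}{(5t)^n}
\]
for all large $t$. Taking the lower limit as $t\to\infty$, and then the infimum over $c$, we obtain (\ref{main}). \qed

\end{document}
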